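\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\kmpp}{\texttt{$k$-means++}}
\newcommand{\kmpipe}{\texttt{$k$-means$\|$}}

\title{The Round Complexity of \kmpipe{} for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the centers sampled by \kmpipe{} (Bahmani et al., PVLDB 2012) reach a $(2+\eps)$-approximation, and that the constant $2$ is optimal. We determine the number of rounds needed for this, up to an absolute constant, as a function of $k$, the sampling factor $\ell$, the ratio $\gamma$ of the optimal $1$-means and $k$-means costs, $\eps$, and the failure probability. For $\ell=k$, the $O(\log\gamma/\log\log\gamma)$ bound of Rozho\v{n} (ICML 2020) becomes $(1+o(1))\min(k,\ln\gamma/\ln\ln\gamma)$, with a matching lower bound.
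\end{abstract}

\section{Introduction}

In the $k$-means problem we look for $k$ centers that minimize the total squared distance from the points of a Euclidean dataset $X$ to their nearest centers. The usual way to seed a solution is \kmpp{} \cite{AV07}, which reads the data once per center. Its distributed version \kmpipe{} \cite{BMVKV12} samples about $\ell$ centers in each pass, and reduces the sample to $k$ centers at the end. The basic question about it is how good the sample is after a given number of passes.

Write $\phi^*$ for the optimal cost and $\gamma\phi^*$ for the optimal cost with one center. For $\ell\ge k$, Bahmani et al.\ \cite{BMVKV12} proved that $O(\log\gamma)$ rounds give a constant approximation. For $\ell=k$, Rozho\v{n} \cite{Roz20} lowered this to $O(\min(k,\log\gamma/\log\log\gamma))$, with failure probability $\exp(-\Omega(k^{0.1}))$ and approximation factor $20$, and gave a matching lower bound for a wide range of $k$. For general $\ell$, the best bounds we know are those of Makarychev, Reddy and Shan \cite{MRS20}. They decay only geometrically in the number of rounds, and their approximation factor does not go below $5$.

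\paragraph{Our contribution}
We settle the question up to constant factors in the number of rounds (Theorem~\ref{thm:main}). For $\eps\le1$, $\gamma\ge 6$ and constant success probability, the worst-case number of rounds needed to reach cost $(2+\eps)\phi^*$ is
\[
\Theta\left(1+\frac{k}{\eps\ell}+\min\left\{k,\ \frac{\log\gamma}{\log\left(2+\frac{\ell}{k}\log\gamma\right)}\right\}\right),
\]
and no number of rounds guarantees a factor below $2$. For failure probability $\delta$, one replaces $k$ by $k+\ln(1/\delta)$ in both fractions. We also give the tight bound for the expected cost, and the leading constant in a regime that includes $\ell=k$ (Theorem~\ref{thm:constant}).

For $\ell=k$ this improves the main theorem of \cite{Roz20} in three ways: the factor $20$ becomes $2+\eps$, the failure probability becomes $\e^{-k}$, and for fixed $\eps,\delta$ the number of rounds is known up to a factor $1+o(1)$. The formula also shows that $O(\log\gamma/\log\log\gamma)$ rounds still suffice for the much smaller sampling factor $\ell=k/\sqrt{\log\gamma}$.

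The upper bound has two ingredients. In Section~\ref{sec:warmup} we show that, until a constant approximation is reached, the ratios of consecutive costs \emph{sum} to $O(k/\ell)$. Their product is then small by the AM--GM inequality. In Section~\ref{sec:upper} we prove a geometric lemma that takes any constant approximation down to $2+\eps$. The same lemma shows that \kmpp{} with $O(k/\eps)$ centers is a $(2+\eps)$-approximation; the best previous factor we know of is $2.618+\eps$ \cite{KN26}. Section~\ref{sec:lower} contains the lower bounds.

\section{Background and Notation}

Our notation follows \cite{BMVKV12,Roz20}. A dataset $X$ is a finite multiset of points in Euclidean space. For $Y\subseteq X$ and a nonempty set of centers $C$, let $\phi_Y(C)=\sum_{y\in Y}d^2(y,C)$, where $d(y,C)=\min_{c\in C}\norm{y-c}$. We omit braces around single points. The mean of $Y$ is $\mu_Y$, and $\phi_Y^*=\phi_Y(\mu_Y)$. For every point $c$,
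\begin{equation}\label{eq:centroid}
\phi_Y(c)=\phi_Y^*+|Y|\,\norm{c-\mu_Y}^2 .
\end{equation}
We fix an optimal solution with $k$ centers and call the nonempty parts of its partition \emph{clusters}. Its cost is $\phi^*=\sum_A\phi_A^*$, where $A$ ranges over the clusters. Note that $\phi_X^*$ is the optimal cost with \emph{one} center.

We write $\Gamma_k$ for a sum of $k$ independent exponential variables of mean $1$. We write $U\preceq V$ if $V$ stochastically dominates $U$.

\subsection{\kmpp{} Algorithm}

The first center of \kmpp{} is a uniformly random point of $X$. Given the current centers $C$, the next one is $x$ with probability $\phi_x(C)/\phi_X(C)$. We use two known facts.

\begin{lemma}[Lemma 3.1 in \cite{AV07}]\label{lem:two}
If $c$ is a uniformly random point of a set $A$, then $\E[\phi_A(c)]=2\phi_A^*$.
\end{lemma}

\begin{lemma}[Lemma 4.1 in \cite{MRS20}]\label{lem:five}
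Let $A$ and $C$ be any point sets with $\phi_A(C)>0$. If $c\in A$ is chosen with probability $\phi_c(C)/\phi_A(C)$, then $\E[\phi_A(C\cup\{c\})]\le5\phi_A^*$.
\end{lemma}

\subsection{\kmpipe{} Algorithm}

The \emph{overseeding} part of \kmpipe{} has a parameter $\ell\ge1$ and also starts from one uniformly random center. In each round, every $x\in X$ is sampled independently with probability $\min(1,\ell\phi_x(C)/\phi_X(C))$, and the sampled points then join $C$. If the cost is zero, nothing is sampled. Since $1-\min(1,p)\le \e^{-p}$, every $G\subseteq X$ satisfies
\begin{equation}\label{eq:miss}
\P(\text{no point of $G$ is sampled in the round})\le\exp\left(-\ell\phi_G(C)/\phi_X(C)\right).
\end{equation}
We write $\phi_Y^t$ for the cost of $Y$ after $t$ rounds, and $\phi^t=\phi^t_X$. These costs never increase with $t$.

The second part of \kmpipe{} weights the sampled centers and clusters them sequentially. If $\phi^t=O(\phi^*)$, the final solution is within a constant factor of the guarantee of the sequential algorithm \cite{BMVKV12,BLK17}. Like the main theorems of \cite{BMVKV12,Roz20}, our results concern the overseeding part.

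\begin{definition}[Round complexity]
Consider all datasets, of any size and dimension, with $\phi_X^*\le\gamma\phi^*$. Let $R=R(k,\ell,\gamma,\eps,\delta)$ be the least $t$ such that $\P(\phi^t\le(2+\eps)\phi^*)\ge1-\delta$ on all of them. Let $R_\E=R_\E(k,\ell,\gamma,\eps)$ be the least $t$ such that $\E[\phi^t]\le(2+\eps)\phi^*$ on all of them.
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\ell\ge1$, $\eps>0$, $0<\delta\le1/2$ and $\gamma\ge3(1+\eps)$. Put $K=k+\ln(1/\delta)$ and $g=\ln\frac{\gamma}{1+\eps}$. Then, with absolute implied constants,
\begin{align*}
R&=\Theta\left(1+\frac K\ell\Big(1+\frac1\eps\Big)+\min\left\{k,\frac{g}{\ln(2+g\ell/K)}\right\}\right),\\
R_\E&=\Theta\left(1+\frac k\ell\Big(1+\frac1\eps\Big)+\frac g\ell+\min\left\{k,\frac{g}{\ln(2+g\ell/k)}\right\}\right).
\end{align*}
Moreover, for any $k,\ell,t$ and $\eta>0$ there is a dataset with $\P(\phi^t>(2-\eta)\phi^*)\ge1-\eta$.
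\end{theorem}

\begin{theorem}\label{thm:constant}
Fix $\eps>0$ and $0<\delta\le1/2$. Put $z=\frac{\ell}{k}\ln\gamma$ and $Q=\min\{k,\ln\gamma/\ln z\}$. If $\ell$, $z$ and $Q$ tend to infinity, then $R=(1+o(1))Q$. In particular, for $\ell=k$ and $k,\gamma\to\infty$ at arbitrary relative rates,
\[
R=(1+o(1))\min\left\{k,\frac{\ln\gamma}{\ln\ln\gamma}\right\}.
\]
\end{theorem}

\subsection{Other Related Work}

For $\ell\ge k$, Bachem, Lucic and Krause \cite{BLK17} proved $\E[\phi^t]\le26\phi^*+2(k/(\e\ell))^t\phi_X^*$. For $t<k-1$ they gave a dataset with $\E[\phi^t]\ge\frac14(4\ell t)^{-t}\phi_X^*$. Makarychev et al.\ \cite{MRS20} replaced $26$ by $8$, and for $\ell<k$ proved $\E[\phi^t]\le5\phi^*/(1-\e^{-\ell/k})+2\e^{-\ell t/k}\phi_X^*$. They also used exponential clocks to simulate \kmpp{} in $O(k/\ell+\log\gamma)$ expected rounds, with a different algorithm.

Running \kmpp{} for $k+\Delta$ steps was studied in \cite{ADK09,Wei16,MRS20}. Kaplan and Naori \cite{KN26} recently placed its approximation ratio between $2B_{k,\Delta}$ and $\frac{3+\sqrt5}{2}B_{k,\Delta}$ for an explicit $B_{k,\Delta}$, which is $1+\Theta(k/\Delta)$ when $\Delta\ge k\ge2$. They suggested that later samples from an already settled cluster may improve the bound for large $\Delta$. Reddy \cite{Red26} found the exact ratio for $\Delta=0$, using the fact that a later sample near the mean repairs a cluster to twice its optimal cost. These two papers are the closest to Section~\ref{sec:upper}. The idea that cost-proportional sampling inside a costly cluster can be compared with uniform sampling appears in \cite{JKS14}.

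\section{Warm-up: a Constant Approximation}\label{sec:warmup}

The analysis in \cite{Roz20} rests on a trade-off: a round either settles many clusters or reduces the cost by a large factor. We turn this trade-off into a single inequality that covers all rounds at once. Fix $\eta\in(0,1)$. The following notion and lemma are those of \cite{ADK09,Roz20}, with adjustable constants.

\begin{definition}[Settled sets]
A set $A\subseteq X$ is \emph{settled} by $C$ if $\phi_A(C)\le(5/\eta)\phi_A^*$, and \emph{unsettled} otherwise.
\end{definition}

\begin{lemma}\label{lem:settle}
Let $A$ be unsettled, and let $G_A$ be the set of $c\in A$ such that $C\cup\{c\}$ settles $A$. The next round samples no point of $G_A$ with probability at most $\exp(-(1-\eta)\ell\phi_A(C)/\phi_X(C))$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:five} and Markov's inequality give $\phi_{G_A}(C)\ge(1-\eta)\phi_A(C)$. Now apply \eqref{eq:miss}.
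\end{proof}

Consider the following game with at most $k$ players. In each round, every remaining player $A$ names a stake $\lambda_A\ge0$, which may depend on the whole history. Given the history, the players then survive the round independently, player $A$ with probability at most $\e^{-\lambda_A}$. Survivors collect their stakes and the others leave for good.

\begin{lemma}\label{lem:game}
The total amount $W_T$ collected in $T$ rounds satisfies $W_T\preceq\Gamma_k$.
\end{lemma}
\begin{proof}
Let $\xi_A$ be exponential variables of mean $1$, independent of each other and of the game. Let $Y_t$ be $W_t$ plus the sum of $\xi_A$ over the players that remain after round $t$. Condition on the history before round $t$, and let $I_A$ indicate that $A$ survives this round. Then
\[
Y_{t-1}=W_{t-1}+\sum_A\xi_A,\qquad Y_t=W_{t-1}+\sum_AI_A(\lambda_A+\xi_A),
\]
where both sums are over the players entering the round and have independent terms. For $s\ge0$,
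\[
\P(I_A(\lambda_A+\xi_A)>s)\le \e^{-\lambda_A}\min(1,\e^{\lambda_A-s})\le \e^{-s}.
\]
Thus $I_A(\lambda_A+\xi_A)\preceq\xi_A$, and so $Y_t\preceq Y_{t-1}$. Hence $W_T\le Y_T\preceq Y_0\preceq\Gamma_k$.
\end{proof}

\begin{proposition}\label{prop:budget}
Run $T\ge1$ rounds from any fixed nonempty set of centers, of cost $\phi^0$, and put $\ell'=(1-\eta)^2\ell$. There is a random variable $W\preceq\Gamma_k$ such that, whenever $\phi^T>5\phi^*/\eta^2$,
\[
\sum_{t=1}^T\frac{\phi^t}{\phi^{t-1}}\le\frac W{\ell'},\qquad
\phi^T\le\phi^0\left(\frac{W}{\ell'T}\right)^T,\qquad
T\le k+\frac W{\ell'} .
\]
\end{proposition}
\begin{proof}
The players are the clusters. In round $t$, an unsettled cluster $A$ stakes $(1-\eta)\ell\phi_A^{t-1}/\phi^{t-1}$ and leaves if a point of $G_A$ is sampled. A settled cluster that has not left stakes $0$ and stays. The rules of the game hold by Lemma~\ref{lem:settle} and because clusters are disjoint. Let $W=W_T$.

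Suppose that $\phi^T>5\phi^*/\eta^2$, and let $\phi_U^t$ be the total cost of the clusters that are unsettled after round $t$. For $t\le T$, the settled clusters cost at most $5\phi^*/\eta<\eta\phi^t$, so $\phi_U^t\ge(1-\eta)\phi^t$.

A cluster that is unsettled after round $t$ has collected its stake in that round. Since $\phi_A^{t-1}\ge\phi_A^t$, round $t$ pays at least
\[
(1-\eta)\ell\,\phi_U^t/\phi^{t-1}\ge\ell'\,\phi^t/\phi^{t-1}.
\]
Summing over $t$ gives the first inequality. The second follows by AM--GM, because the product of the ratios is $\phi^T/\phi^0$.

Finally, in all but at most $k$ rounds no cluster becomes settled. In such a round all stakes are collected, and they add up to $(1-\eta)\ell\phi_U^{t-1}/\phi^{t-1}\ge\ell'$. This gives the third inequality.
\end{proof}

\begin{theorem}\label{thm:additive}
For every dataset and all $\ell\ge1$, $t\ge1$ and $\eta\in(0,1)$,
\[
\E[\phi^t]\le\frac5{\eta^2}\,\phi^*+2\left(\frac{k+t/2}{(1-\eta)^2\,\ell t}\right)^t\phi_X^* .
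\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:budget} conditionally on the first center. We have $\E[\Gamma_k^t]=k(k+1)\cdots(k+t-1)\le(k+t/2)^t$, and $\E[\phi^0]=2\phi_X^*$ by Lemma~\ref{lem:two}.
\end{proof}

\begin{remark}
For $t\le k$, the base of the additive term is $O(k/(\ell t))$, in place of $k/(\e\ell)$ in \cite{BLK17,MRS20}. So it is governed by the total number $\ell t$ of samples. The earlier bounds have better constants when $t$ is very small. Proposition~\ref{prop:additive} below shows that our base is optimal up to a constant factor when $\ell t\ge k$ and $t\le k-2$.
\end{remark}

\section{Sharp Analysis of \kmpipe: Upper Bound}\label{sec:upper}

\paragraph{Intuition}
Define the \emph{excess} of a cluster $A$ as $\max(0,\phi_A(C)-2\phi_A^*)$. A uniformly random center from $A$ would give expected cost $2\phi_A^*$, but the algorithm does not sample uniformly. The points that it neglects, however, are close to existing centers and need no help. We therefore set them aside in the best possible way. It turns out that every remaining point is expensive, so enough weight lies on good candidates.

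\begin{lemma}\label{lem:key}
Let $A$ and $C$ be nonempty finite point sets, and let $h>0$ satisfy $\phi_A(C)>2\phi_A^*+h$. Then the set
\[
G=\{c\in A:\ \phi_A(C\cup\{c\})\le2\phi_A^*+h\}
\]
has $\phi_G(C)\ge h/3$.
\end{lemma}
\begin{proof}
Choose $B\subseteq A$ that minimizes
\[
F(B)=\phi_{A\setminus B}(C)+2\phi_B^*,
\]
where $\phi_\emptyset^*=0$. We have $F(B)\le F(A)=2\phi_A^*<F(\emptyset)$, so $B$ is nonempty. Put $r=d(\mu_B,C)$.

First we show that every $x\in B$ is expensive. Since $\phi^*_{B\setminus\{x\}}\le\phi_B^*-\norm{x-\mu_B}^2$, minimality gives
\[
0\le F(B\setminus\{x\})-F(B)\le\phi_x(C)-2\norm{x-\mu_B}^2 .
\]
Hence $r\le d(x,C)+\norm{x-\mu_B}\le(1+1/\sqrt2)\,d(x,C)$. As $(1+1/\sqrt2)^2<3$, we get $\phi_x(C)\ge r^2/3$.

Next, we use \eqref{eq:centroid} with the center of $C$ nearest to $\mu_B$:
\[
F(B)+h<\phi_A(C)\le\phi_{A\setminus B}(C)+\phi_B^*+|B|r^2 .
\]
This rearranges to
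\begin{equation}\label{eq:radius}
\phi_B^*+h<|B|r^2 .
\end{equation}

Finally, suppose that $c\in B$ satisfies $|B|\,\norm{c-\mu_B}^2\le\phi_B^*+h$. By \eqref{eq:centroid},
\[
\phi_A(C\cup\{c\})\le\phi_{A\setminus B}(C)+\phi_B(c)\le F(B)+h\le2\phi_A^*+h,
\]
so $c\in G$. The average of $|B|\,\norm{c-\mu_B}^2$ over $c\in B$ is $\phi_B^*$. By Markov's inequality, at least $|B|h/(\phi_B^*+h)$ points of $B$ satisfy the condition, and by \eqref{eq:radius} this number exceeds $h/r^2$. Each of these points costs at least $r^2/3$.
\end{proof}

\begin{proposition}\label{prop:polish}
Run $s\ge1$ rounds from any fixed nonempty set of centers, of cost $\phi^0$. Then
\[
\phi^s\preceq2\phi^*+\frac{3\phi^0}{\ell s}\,\Gamma_k,
\qquad\text{and in particular}\qquad
\E[\phi^s]\le2\phi^*+\frac{3k}{\ell s}\,\phi^0 .
\]
\end{proposition}
\begin{proof}
We may assume $\phi^0>0$. Condition on the history before round $t$. Let $e_{A,t}$ be the excess of cluster $A$ with respect to the old centers together with the points \emph{of $A$} sampled in round $t$. These variables are independent for different clusters. We claim that
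\[
\P(e_{A,t}>h)\le\exp\left(-\ell h/(3\phi^0)\right)\qquad\text{for all }h>0 .
\]
Indeed, the probability is zero if the old excess is at most $h$. Otherwise the claim follows from Lemma~\ref{lem:key}, \eqref{eq:miss} and $\phi^{t-1}\le\phi^0$.

By the quantile coupling, on an enlarged probability space we have $e_{A,t}\le(3\phi^0/\ell)\,\xi_{A,t}$, where, given the history, the $\xi_{A,t}$ are independent exponential variables of mean $1$. Their conditional law does not depend on the history, so they are independent over all pairs $(A,t)$. Adding centers never increases an excess, hence
\[
\phi^s\le2\phi^*+\frac{3\phi^0}{\ell}\sum_A\min_{t\le s}\xi_{A,t}.
\]
The minima are independent exponential variables of mean $1/s$.
\end{proof}

\paragraph{Concentration}
We need only one tail bound. For $k\ge2$ and $K=k+\ln(1/\delta)$, the identity $\E[\e^{\Gamma_k/2}]=2^k$ gives
\begin{equation}\label{eq:tail}
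\P(\Gamma_k\ge3K)\le2^k\e^{-3K/2}\le\delta/4 .
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
We may assume $\phi^*>0$, as otherwise all points coincide. Take $\eta=1/2$ and condition on the first center. We split the run into three stages, each of which fails with probability at most $\delta/4$.

\emph{Stage 1: cost at most $10\gamma\phi^*$.} By Lemma~\ref{lem:settle} with $A=X$, the cost stays above $10\phi_X^*$ for $\lceil2K/\ell\rceil$ rounds with probability at most $\e^{-K}\le\delta/4$.

\emph{Stage 2: cost at most $20(1+\eps)\phi^*$.} Run $T$ further rounds and apply Proposition~\ref{prop:budget}, where $\ell'=\ell/4$. By \eqref{eq:tail} we may assume $W<3K$. If the cost still exceeds $20(1+\eps)\phi^*$, then
\begin{equation}\label{eq:stuck}
T\le k+\frac{12K}{\ell}\qquad\text{and}\qquad T\ln\frac{\ell T}{12K}<g .
\end{equation}
Put $y=g\ell/K$ and choose
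\[
T=\left\lceil\frac{24K}\ell+\min\left\{k,\frac{12g}{\ln(2+y)}\right\}\right\rceil .
\]
If the minimum is $k$, the first inequality in \eqref{eq:stuck} fails. Otherwise
\[
\frac{\ell T}{12K}\ge2+\frac{y}{\ln(2+y)}\ge\frac{2+y}{\max(1,\ln(2+y))}\ge\sqrt{2+y},
\]
so $T\ln\frac{\ell T}{12K}\ge6g$ and the second inequality fails.

\emph{Stage 3: cost at most $(2+\eps)\phi^*$.} Run $s=\lceil180K(1+1/\eps)/\ell\rceil$ further rounds. By Proposition~\ref{prop:polish} and \eqref{eq:tail}, except with probability $\delta/4$ the cost is at most
\[
2\phi^*+\frac{3\cdot20(1+\eps)\phi^*}{\ell s}\cdot3K\le(2+\eps)\phi^* .
\]
Adding up the three stages proves the bound on $R$.

For $R_\E$, run the first two stages with $\delta=\e^{-g}\le1/3$, so that $K=k+g$. Whatever the first center is, they fail with probability at most $\delta$. By Lemma~\ref{lem:two}, the expected cost after them is at most
\[
20(1+\eps)\phi^*+\delta\cdot2\gamma\phi^*=22(1+\eps)\phi^* .
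\]
By Proposition~\ref{prop:polish}, $\lceil66k(1+1/\eps)/\ell\rceil$ further rounds bring it down to $(2+\eps)\phi^*$. It remains to compare the two minima. We have $2+g\ell/k\le(1+g/k)(2+y)$, so $\ln(2+g\ell/k)\le g/k+\ln(2+y)$. Therefore
\[
\min\left\{k,\frac g{\ln(2+y)}\right\}\le\frac{2g}{\ln(2+g\ell/k)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:constant}]
Now $K=O(k)$. Stages 1 and 3 take $O(1+k/\ell)$ rounds. This is $o(Q)$, since $k/\ell=o(k)$ and $k/\ell=\ln\gamma/z$. In Stage 2 take $T=\lceil(1+\beta)Q\rceil$ for a fixed $\beta>0$. If $Q=k$, the first inequality in \eqref{eq:stuck} eventually fails. Otherwise $\ell T/(12K)=\Omega(z/\ln z)$, so
\[
T\ln\frac{\ell T}{12K}\ge(1+\beta-o(1))\ln\gamma,
\]
and the second inequality eventually fails.
\end{proof}

\subsection{A Consequence for \kmpp}

\begin{corollary}\label{cor:pp}
For $\Delta>k$, the first $k+\Delta$ centers sampled by \kmpp{} have expected cost at most $\left(2+\frac{21k}{\Delta-k}\right)\phi^*$.
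\end{corollary}
\begin{proof}
By Theorem 5.1 in \cite{MRS20}, $k+\Delta'$ centers have expected cost at most $5\big(1+\frac{k}{\e(\Delta'-1)}\big)\phi^*$ for $\Delta'>1$. So the cost $\phi$ of the first $2k+1$ centers satisfies $\E[\phi]\le7\phi^*$. Condition on these centers, and let $s=\Delta-k-1$ be the number of remaining steps. While the excess of a cluster is above $h$, Lemma~\ref{lem:key} shows that each step brings it to at most $h$ with probability at least $h/(3\phi)$. Its expected final excess is thus at most
\[
\int_0^{3\phi}\Big(1-\frac h{3\phi}\Big)^s\,dh=\frac{3\phi}{s+1}.
\]
Sum over the clusters and take the expectation over $\phi$.
\end{proof}

Together with the lower bound of \cite{KN26}, this shows that the worst-case ratio is $2+\Theta(k/\Delta)$ for $\Delta\ge2k$ and $k\ge2$.

\section{Sharp Analysis of \kmpipe: Lower Bound}\label{sec:lower}

All our hard instances consist of one large simplex and a few distant groups of points. Instances of this shape are used for \kmpp{} in \cite{KN26,Red26}, and geometrically decreasing weights are used for \kmpipe{} in \cite{BLK17,Roz20}. We first remove the geometry.

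\begin{definition}[Ideal process]
There are $r\le k-1$ \emph{groups} with weights $w_1,\dots,w_r>0$, all initially alive. Let $Z^t$ be $2$ plus the total weight alive after $t$ rounds. In round $t$, an alive group $i$ has \emph{rate} $\lambda_i=\ell w_i/Z^{t-1}$. It is \emph{hit} with probability $1-\e^{-\lambda_i}\le\lambda_i$, independently of the others, and then stops being alive.
\end{definition}

\begin{lemma}\label{lem:ideal}
There are datasets $X_N$ such that, as $N\to\infty$, we have $\phi^*\to1$, $\phi^*_{X_N}\to1+\sum_iw_i$, and $\phi^T\to Z^T$ in distribution for every fixed $T$. Consequently, if $1+\sum_iw_i<\gamma$, then
\[
\P(Z^T>2+\eps)>\delta\ \Longrightarrow\ R>T,\qquad\quad \E[Z^T]>2+\eps\ \Longrightarrow\ R_\E>T .
\]
\end{lemma}
\begin{proof}
Let $u_1,u_2,\dots$ be orthonormal and let $M=\lfloor\sqrt N\rfloor$. The dataset consists of a \emph{core} $\{u_j/\sqrt N:j\le N\}$ and, for each group $i$, of $M$ copies of $\sqrt{w_i/M}\,u_{N+i}$.

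Placing centers at the origin and at the groups shows $\phi^*\le1$. Any $a\ge1$ core points served by one center cost at least $(a-1)/N$, so $\phi^*\ge1-k/N$. Also
\[
\phi_{X_N}^*=\sum_x\norm x^2-\frac{\norm{\sum_xx}^2}{|X_N|}=1+\sum_iw_i-\frac{1+M\sum_iw_i}{N+rM}\ \longrightarrow\ 1+\sum_iw_i .
\]

The expected number of centers after $T$ rounds is at most $1+\ell T$. So, with probability $1-o(1)$, the first center lies in the core and there are at most $\sqrt N$ centers throughout. Consider any such state, with $N$ large. Each unsampled core point costs $2/N$. A group that contains a center costs $0$. Each point of any other group $i$, which we call alive, costs $w_i/M+1/N$. The total cost is therefore $Z+o(1)$, where $Z$ is $2$ plus the weight alive. In the next round the alive groups are missed independently, group $i$ with probability
\[
\left(1-\frac{\ell w_i+o(1)}{MZ}\right)^M=\e^{-\ell w_i/Z}+o(1).
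\]
The error terms are uniform over these states, which proves convergence in distribution. The two implications follow from the portmanteau theorem, Fatou's lemma, and the monotonicity of $\phi^t$ in $t$.
\end{proof}

With no groups we have $Z^T=2$, which proves the last sentence of Theorem~\ref{thm:main}. The next two propositions account for the terms in $R$ and $R_\E$. We keep the assumptions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:equal}
We have $R\ge1$ and $R_\E\ge1$. Moreover, $R=\Omega(\frac K\ell(1+\frac1\eps))$ and $R_\E=\Omega(\frac k\ell(1+\frac1\eps)+\frac g\ell)$.
\end{proposition}
\begin{proof}
Take $k-1$ groups of weight $2\eps/(k-1)$, and note that $1+2\eps<\gamma$. While more than half of them are alive, we have $Z^t>2+\eps$, and the rates sum to at most $\theta=2\ell\eps/(1+\eps)$. Let $H$ count the hits in those of the first $T$ rounds that start with more than half of the groups alive. Then $\E[H]\le\theta T$ and $\P(H=0)\ge\e^{-\theta T}$.

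If $H<(k-1)/2$, then $H$ counts all hits and $Z^T>2+\eps$. In any case there are at most $2H$ hits. Hence
\[
\P(Z^T>2+\eps)\ge\max\left\{1-\frac{2\theta T}{k-1},\ \e^{-\theta T}\right\},\qquad
\E[Z^T]\ge2+2\eps\left(1-\frac{2\theta T}{k-1}\right).
\]
By Lemma~\ref{lem:ideal}, $R>T$ whenever $\theta T<\max\{(k-1)/4,\ln(1/\delta)\}$, and $R_\E>T$ whenever $\theta T<(k-1)/4$. Both statements include $T=0$.

For the term $g/\ell$, take a single group of weight $\gamma/2$. Its rate is below $\ell$, so $\E[Z^T]\ge2+\e^{-\ell T}\gamma/2$. Since $g\ge\ln3$, we have $g/3\le g-\ln2$. Thus $\E[Z^T]\ge3+\eps$ whenever $\ell T\le g/3$.
\end{proof}

For the remaining term we arrange the groups in levels of geometrically decreasing weight. A round can destroy the heaviest surviving level, but it does little damage to the lighter ones.

\begin{proposition}\label{prop:levels}
Let $1\le T<L\le k-1$ be integers, and let $m=\lfloor(k-1)/L\rfloor$, so that $m\ge k/(4L)$. Let $0<\rho\le1/2$ satisfy $9(1+\eps)\rho^{1-L}\le\gamma$. Then there are weights with $1+\sum_iw_i<\gamma$ and
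\[
\P(Z^T\ge4+2\eps)\ge\max\left\{1-\frac{8\ell\rho T}{(L-T)m},\ \e^{-4\ell\rho T}\right\}.
\]
\end{proposition}
\begin{proof}
For $j=0,\dots,L-1$, \emph{level} $j$ has $m$ groups, each of weight $v_j=4(1+\eps)\rho^{j+1-L}/m$. The total weight is at most $8(1+\eps)\rho^{1-L}<\gamma-1$. Call a level \emph{intact} if at least $m/2$ of its groups are alive. If some level is intact after $T$ rounds, then $Z^T\ge4+2\eps$.

The \emph{leader} of a round is the smallest level $J$ that is intact at its start, if there is one. A hit in this round on a level $j>J$ is \emph{early}. The rates of the groups in these levels sum to at most
\[
\frac{\ell\sum_{j>J}mv_j}{mv_J/2}\le\frac{2\ell\rho}{1-\rho}\le4\ell\rho .
\]
So the number $H$ of early hits in $T$ rounds has $\E[H]\le4\ell\rho T$ and $\P(H=0)\ge\e^{-4\ell\rho T}$.

Suppose that no level is intact at the end. At least $L-T$ levels were never the leader. In every round that such a level started intact, the leader was smaller, so all hits on the level were early. It therefore received more than $m/2$ early hits. Thus $H>(L-T)m/2$, and both bounds follow, the first by Markov's inequality.
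\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Put $y=g\ell/K$ and $T=\lfloor\frac1{1000}\min\{k,g/\ln(2+y)\}\rfloor$. By Proposition~\ref{prop:equal}, it suffices to prove $R>T$ when $T\ge1$, and the same for $R_\E$. Apply Proposition~\ref{prop:levels} with
\[
L=2T,\qquad\rho=\min\left\{\frac12,\frac{K}{512\,\ell T}\right\}.
\]
Since $\ell T/K\le y/(1000\ln2)$, we have $1/\rho\le2+y$. Hence $9\rho^{1-L}\le(2+y)^{5T}\le\e^g$, as the proposition requires.

If $\ln(1/\delta)\le k$, then $K\le2k$. Using $m\ge k/(8T)$ we get $8\ell\rho/m\le K/(8k)\le1/4$, so $\P(Z^T\ge4+2\eps)\ge3/4>\delta$. If $\ln(1/\delta)>k$, then $4\ell\rho T\le K/128<\ln(1/\delta)$, so this probability again exceeds $\delta$. In both cases $R>T$ by Lemma~\ref{lem:ideal}.

For $R_\E$, use the same instance with $\delta=1/2$. The first case applies, and $\E[Z^T]\ge2+\frac34(2+2\eps)>2+\eps$. So $R_\E>T$, which suffices because $y\le g\ell/k$.
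\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:constant}]
Fix $\beta\in(0,1)$, and take $L=\lfloor(1-\beta)Q\rfloor$, $T=\lfloor(1-\beta)L\rfloor$ and $\rho=1/z$. We have $\rho^{-L}\le\gamma^{1-\beta}$ and $\gamma\to\infty$, so Proposition~\ref{prop:levels} eventually applies. Moreover, $m\ge k/(4Q)\ge\ell\ln z/(4z)$, and hence
\[
\frac{8\ell\rho T}{(L-T)m}\le\frac{32}{\beta\ln z}\longrightarrow0 .
\]
By Lemma~\ref{lem:ideal}, $R>T=((1-\beta)^2-o(1))Q$.
\end{proof}

Finally, we show that the additive term of Theorem~\ref{thm:additive} has the right form. When $\ell T\ge k$, the following bound improves the base $1/(4\ell T)$ of \cite{BLK17} by a factor of order $k$.

\begin{proposition}\label{prop:additive}
For $1\le T\le k-2$, $\ell\ge1$ and every $b>0$, there is a dataset with
\[
\E[\phi^T]\ge b\,\phi^*+\frac14\left(\min\left\{\frac18,\frac{k}{512\,\ell T}\right\}\right)^T\phi_X^* .
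\]
\end{proposition}
\begin{proof}
Let $\rho=\min\{1/4,k/(256\ell T)\}$. Use levels $0,\dots,T$, where level $j$ has $m=\lfloor(k-1)/(T+1)\rfloor\ge k/(8T)$ groups of weight $v\rho^j$. Call round $t$ \emph{gentle} if every level $j\ge t$ loses at most $2^{t-j}m/4$ groups in it.

If rounds $1,\dots,t-1$ are gentle, then level $t-1$ is intact after them, by summing a geometric series. In round $t$, level $j\ge t$ then loses at most $2\ell\rho^{j-t+1}$ groups in expectation. By Markov's inequality, round $t$ fails to be gentle with probability at most
\[
\frac{8\ell\rho}m\sum_{i\ge0}(2\rho)^i\le\frac{16\ell\rho}m\le\frac12 .
\]
So level $T$ is intact after $T$ rounds with probability at least $2^{-T}$. The total weight $\sum_iw_i$ is at most $4mv/3$, which gives
\[
\E[Z^T]\ge2^{-T}mv\rho^T/2\ge\tfrac38(\rho/2)^T\sum_iw_i .
\]
For large $v$ this exceeds $b+\frac14(\rho/2)^T(1+\sum_iw_i)$. Lemma~\ref{lem:ideal} and Fatou's lemma finish the proof.
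\end{proof}

\begin{remark}
We have not determined the leading constant of $R$ outside the regime of Theorem~\ref{thm:constant}, for instance as $\eps\to0$. Our hard instances are high-dimensional, and we make no claim of optimality in a fixed dimension.
\end{remark}

\end{document}
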